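\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Lh}{\hat{\mathbf L}}
\newcommand{\Jh}{\hat{\mathbf J}}
\newcommand{\fr}{f_{\rm ref}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Distinguishing black-hole spin-orbit resonances when masses, spins and orientation are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spins of a binary black hole can lock into one of two families of coplanar configurations, called spin-orbit resonances, and the family records how the binary formed. The evidence that gravitational-wave detectors can tell the families apart comes from simulations of selected binaries. We treat the problem analytically, using the orbit-averaged second post-Newtonian precession equations, and leave the masses, spins and orientation of the competing templates free. We first show that the in-plane spins of a resonant binary are aligned if and only if its projected precession frequency lies between two single-spin values. We then show that, to leading order in the orbital velocity $v$, no member of the opposite family and no single-spin binary recovers any of the power in the source's precession sideband. In this limit the family is distinguishable as soon as precession itself is. The bound holds at fixed unequal masses, where it extends to librating binaries, and for generic resonances with mass differences of order $v$, where resonant locking is efficient. In the latter regime we also separate the librating and circulating morphologies by a mismatch of order $v^2$. Finally, we construct pairs of binaries in opposite families whose face-on phases agree through 2.5 post-Newtonian order. They show that the constant in our bound cannot be improved.
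\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) from binary black holes (BBHs) carry information on the directions of the two spins, and these directions depend on how the binary was assembled. Dynamical encounters should produce nearly isotropic spins. In binaries that descend from isolated stellar pairs, the tilts are instead set by supernova kicks, tides and mass transfer, and are then reshaped by post-Newtonian (PN) precession during the inspiral \cite{Gerosa13}.

This precession is organized by the spin-orbit resonances found by Schnittman \cite{Schnittman}. In a resonance the spins $\mathbf S_1$, $\mathbf S_2$ and the orbital angular momentum $\mathbf L$ stay in one plane, which turns rigidly about the total angular momentum $\mathbf J$.\footnote{These equilibria can also be viewed as Cassini states \cite{Correia,Colin}. We keep the traditional name.} The angle $\Delta\Phi$ between the in-plane spin components is $0$ in one family and $\pi$ in the other. A generic binary has one of three morphologies, according to whether $\Delta\Phi$ librates about $0$, librates about $\pi$, or circulates \cite{Kesden15,Gerosa15}. If tides are efficient, binaries whose progenitors reversed their mass ratio tend to end near $\Delta\Phi=0$, and the others near $\Delta\Phi=\pi$ \cite{Gerosa13}.

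Gerosa {\it et al.}~\cite{Gerosa14} computed overlaps between the two families and found that many resonant binaries can be distinguished at a signal-to-noise ratio (SNR) $\rho\simeq10$; see also \cite{Gupta}. Source and templates in that study shared the same masses and maximal spins, and were viewed along $\mathbf J$. The authors left three questions open. Does the overlap along $\mathbf J$ approach unity once masses and spin magnitudes vary? Do the modulations seen from other directions restore the distinction? Can a resonance be told from a binary with a single spin?

Later work has been numerical. Trifir\`o {\it et al.}~\cite{Trifiro} ran full parameter estimation on sources with those masses and spins at $\rho=20$. Classification failed for face-on and nearly aligned sources, and was harder for $\Delta\Phi=\pi$. Afle {\it et al.}~\cite{Afle} measured how well standard waveform models fit resonant signals. Johnson-McDaniel {\it et al.}~\cite{JM} computed Bayes factors among the three morphologies for injections with one mass ratio and two total masses. Resonances have also been sought at the population level \cite{Varma,Biscoveanu}. We know of no bound on the overlap between the families that holds across parameter space.

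In this paper we derive such a bound and answer the three questions in the PN limit. A precessing signal consists of a carrier and a weaker sideband, displaced from it by the precession frequency \cite{Lundgren,Fairhurst}. We show that a template of the wrong family cannot follow both. Its overlap ${\cal O}$ with the source therefore obeys, at leading order,
\begin{equation}
1-{\cal O}^2\ \geq\ {\cal P},
\label{intro}
\end{equation}
where ${\cal P}$ is the fraction of the squared SNR carried by the sideband. The quantity $\rho\sqrt{\cal P}$ is the precession SNR introduced by Fairhurst {\it et al.}~\cite{Fairhurst} to decide whether precession is observable. Equation~(\ref{intro}) says that the same quantity controls the identification of the family.

Section~\ref{sec:dyn} gives an exact frequency criterion for the family. Section~\ref{sec:wave} states and derives Eq.~(\ref{intro}), and then compares all three morphologies. Section~\ref{sec:twin} shows that the bound is sharp, and Sec.~\ref{sec:disc} discusses its scope. Appendixes~\ref{app:signal} and \ref{app:osc} contain the signal model and the estimates of oscillatory integrals.

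We set $G=c=1$ and measure angular momenta in units of the squared total mass $M^2$. Hats denote unit vectors, bars complex conjugates, and primes template quantities.

\section{Dynamics of spin-orbit resonances}
\label{sec:dyn}

\subsection{Precession in the frame of the orbit}

Let the masses be $m_1M\geq m_2M$, so that $m_1+m_2=1$, and set $\delta=m_1-m_2$ and $\eta=m_1m_2$. At GW frequency $f$ the orbital velocity is $v=(\pi Mf)^{1/3}$, and $L=\eta/v$. The spin magnitudes are $m_i^2\chi_i$ with $\chi_i\leq1$. Define $\mathbf S_0=\mathbf S_1/m_1+\mathbf S_2/m_2$, the effective spin $\xi=\mathbf S_0\cdot\Lh$, and $\lambda=1-\xi v$. The orbit-averaged 2PN precession equations \cite{Racine,Mould} are
\begin{align}
M\dot{\mathbf S}_i&=\frac{v^6}{2}\Big(\mathbf J+\frac{3\lambda m_j}{v}\Lh\Big)\times\mathbf S_i\quad(j\neq i),\\
M\frac{d\Lh}{dt}&=\frac{v^6}{2}\,(\mathbf J+3\lambda\mathbf S_0)\times\Lh .
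\label{Ldot}
\end{align}

We resolve the spins in the frame that follows $\Lh$ without rotating about it \cite{BCV,Boyle}. Let $c_i$ be the component of $\mathbf S_i/m_i$ along $\Lh$, and let the complex number $p_i$ be its in-plane part. Then $c_i^2+|p_i|^2=s_i^2$ with $s_i=m_i\chi_i$, while $\xi=c_1+c_2$ and $\Delta\Phi=\arg(p_2/p_1)$. We also write
\begin{align}
\Pi&=p_1+p_2, & J_\perp&=m_1p_1+m_2p_2,\nonumber\\
S_\parallel&=m_1c_1+m_2c_2, & vJ_\parallel&=\eta+vS_\parallel .
\end{align}
The angular velocity of the frame is the in-plane part of $v^6(\mathbf J+3\lambda\mathbf S_0)/2M$. Subtracting it gives
\begin{align}
M\begin{pmatrix}\dot p_1\\ \dot p_2\end{pmatrix}&=\frac{iv^5}{2}\,(vJ_\parallel+3\lambda\mathsf A)\begin{pmatrix}p_1\\ p_2\end{pmatrix},
\label{pdot}\\
\mathsf A&=\begin{pmatrix}m_2+vc_1&vc_1\\ vc_2&m_1+vc_2\end{pmatrix},\\
M\dot c_1&=-M\dot c_2=\tfrac32\lambda v^6\,{\rm Im}(\bar p_1p_2).
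\label{cdot}
\end{align}
Linear systems of this kind are familiar for nearly aligned spins \cite{Klein,Lousto}. Here no small tilt is assumed.

Radiation reaction changes only $v$, at the rate \cite{Kidder,Blanchet}
\begin{align}
M\dot v=\frac{32\eta}{5}v^9\Big[&1-\Big(\frac{743}{336}+\frac{11\eta}{4}\Big)v^2\nonumber\\
&+(4\pi-B_3)v^3+O(v^4)\Big],
\label{vdot}
\end{align}
where
\begin{equation}
B_3=\frac{25}{4}\xi+\frac{19}{6}S_\parallel=\frac1{12}\sum_i(75+38m_i)c_i .
\label{B3}
\end{equation}
Until Sec.~\ref{sec:twin} we use nothing about the higher terms except their size.

Equations~(\ref{pdot})--(\ref{cdot}) conserve $\xi$ and $s_i$. They also imply
\begin{equation}
dH=K\,dv,
\label{dH}
\end{equation}
where
\begin{equation}
H=\delta c_1+vK,\qquad K=c_1c_2+{\rm Re}(\bar p_1p_2).
\end{equation}
Up to terms that are constant at fixed $v$, $J^2$ equals $2\eta H/v$. We use three known facts \cite{Kesden15,Gerosa15,Mould}. At fixed $v$, masses, $s_i$ and $\xi$, each allowed $J$ labels a single precession cycle. The largest and smallest $J$ are the $\Delta\Phi=0$ and $\Delta\Phi=\pi$ resonances. Under precession-averaged radiation reaction, a resonant binary stays resonant.

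We consider two kinds of inspiral. A {\it solution} obeys Eqs.~(\ref{Ldot})--(\ref{vdot}) without further averaging. An {\it adiabatic resonance} occupies the resonance at each $v$ and precesses about a fixed $\Jh$. Equation~(\ref{dH}) holds for it too, because $H$ is extremal. Its relative spin orientation solves algebraic equations of fixed degree, so the angles and frequencies below are monotonic in $v$ on a bounded number of pieces.

\subsection{The precession frequency identifies the family}
\label{sec:band}

Let $\Omega$ be the rate at which a resonance turns about $\Jh$, and let $\beta$ be the angle between $\mathbf L$ and $\mathbf J$. We include tilted single-spin binaries, which also turn rigidly. Define
\begin{equation}
{\cal F}(u)=(1-u+\xi v)(3+u-3\xi v).
\end{equation}

\smallskip
\noindent{\bf Result 1.} {\it Let $\delta>0$ and $v<1/2$, with any spin magnitudes. A resonance has $\Delta\Phi=0$ if and only if}
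\begin{equation}
{\cal F}(m_1)<\frac{2M\Omega\cos\beta}{v^5}<{\cal F}(m_2).
\label{band}
\end{equation}
{\it The two edges of this band are the single-spin binaries. Resonances with $\Delta\Phi=\pi$ lie outside it.}
\smallskip

In our frame both $p_i$ rotate at the rate $\Omega\cos\beta$. By Eq.~(\ref{pdot}), $(p_1,p_2)$ is then an eigenvector of $\mathsf A$ with a real eigenvalue $\mu$. Call the other eigenvalue $u$. The trace and determinant of $\mathsf A$ give $\mu+u=1+\xi v$ and $\mu u=vJ_\parallel$. Hence
\begin{equation}
\frac{2M\Omega\cos\beta}{v^5}=\mu(u+3\lambda)={\cal F}(u).
\label{Omega}
\end{equation}
The two rows of the eigenvector equation read
\begin{equation}
vc_1\Pi=(\mu-m_2)p_1,\qquad vc_2\Pi=(\mu-m_1)p_2 .
\label{rows}
\end{equation}
Their sum is $J_\perp=u\Pi$, that is,
\begin{equation}
(m_1-u)p_1=(u-m_2)p_2 .
\label{lever}
\end{equation}
So $p_1$ and $p_2$ are parallel for $m_2<u<m_1$ and antiparallel for $u$ outside $[m_2,m_1]$. At $u=m_1$ we have $p_2=0$, and Eq.~(\ref{rows}) forces $c_2=0$. The case $u=m_2$ is analogous.

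It remains to check that ${\cal F}$ is monotonic where it is needed. The discriminant of $\mathsf A$ is\footnote{For aligned spins, the sign of this discriminant governs the up-down instability \cite{updown,Mould}.}
\begin{equation}
(\mu-u)^2=\delta^2-2v\delta(c_1-c_2)+\xi^2v^2\leq(\delta+v)^2 ,
\label{disc}
\end{equation}
since $|c_1|+|c_2|\leq1$. Thus $u>(\xi-1)v/2$, which exceeds $2\xi v-1$ when $v<1/2$. The values $m_1$ and $m_2$ exceed $2\xi v-1$ as well. Since ${\cal F}$ decreases strictly for $u>2\xi v-1$, Result~1 follows.

The band has width $\delta(3-4\xi v)$. For the mass ratio $0.8$ used in \cite{Gerosa14} and $\xi=0$, it extends from $128/81$ to $155/81$ at every separation.

\subsection{The drift of the frequency identifies the binary}
\label{sec:curve}

Set $w=2u-1$, so that $|w|<\delta$ for $\Delta\Phi=0$ and $|w|>\delta$ for $\Delta\Phi=\pi$. Equation~(\ref{lever}) gives $p_{1,2}=\Pi(\delta\pm w)/2\delta$. With Eq.~(\ref{rows}) this yields
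\begin{equation}
s_{1,2}^2=\Big(\frac{\delta\pm w}{2\delta}\Big)^2\Big[|\Pi|^2+\Big(\xi+\frac{\pm\delta-w}{2v}\Big)^2\Big].
\label{smag}
\end{equation}
Eliminating $|\Pi|^2$, we find that the point $(v,w)$ moves on the curve\footnote{Mould and Gerosa \cite{Mould} locate the resonances with a quintic in $J^2$. The advantage of $w$ is that it is fixed by the precession frequency.}
\begin{align}
4\delta v^2\big[s_1^2(w-\delta)^2&-s_2^2(w+\delta)^2\big]\nonumber\\
&=(2\xi v-w)(w^2-\delta^2)^2 .
\label{curve}
\end{align}
This also holds for precessing resonances with $\delta=0$, which have $w=0$.

Assume that
\begin{equation}
\delta>0,\qquad s_1s_2>0,\qquad(\xi,\,s_1-s_2)\neq(0,0).
\label{generic}
\end{equation}
We claim that {\it if a second curve with the same $\xi$ shares infinitely many points with this one, then $\delta'=\delta$ and $s_i'=s_i$.}

At fixed $w$, Eq.~(\ref{curve}) has degree at most two in $v$. It could hold identically only if $w=\pm\delta$ with one $s_i=0$, or if $w=\xi=s_1-s_2=0$. Both cases are excluded, so each value of $w$ occurs at most twice. The shared points therefore contain infinitely many values of $w$. At all but finitely many of them,
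\begin{equation}
\frac{2\xi v-w}{v^2}=\frac{4\delta s_1^2}{(w+\delta)^2}-\frac{4\delta s_2^2}{(w-\delta)^2}
\end{equation}
holds with both primed and unprimed parameters. The two rational functions on the right must then coincide. Their poles give $\delta'=\delta$, and the coefficients of the poles give $s_i'=s_i$.

Given $M$ and $\xi$, the function $\Omega\cos\beta$ on any frequency interval thus determines the mass ratio, both spin magnitudes and the family.

\subsection{Librating binaries with unequal masses}
\label{sec:lib}

From now on we follow the binary across a fixed frequency band containing a reference frequency $\fr$. Our small parameter is
\begin{equation}
\ep=(\pi M\fr)^{1/3}.
\end{equation}
For any binary, Eq.~(\ref{dH}) shows that $\delta c_1$ changes by $O(\ep)$ across the band. So do $S_\parallel=m_2\xi+\delta c_1$ and $B_3$.

At large separations a resonance has one spin nearly parallel or antiparallel to $\mathbf L$ \cite{Schnittman,Gerosa15,Mould}. We need a quantitative version for librating binaries. Let $\delta$ be bounded away from zero, and suppose that at $\fr$ the binary librates about, or sits at, $\cos\Delta\Phi=\varsigma=\pm1$. We show that the holes can be labeled $a$ and $b$ so that, across the band,
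\begin{equation}
p_b=O(\ep),\qquad c_i=c_i^*+O(\ep^2),
\label{pinned}
\end{equation}
where
\begin{equation}
c_b^*=-\varsigma\,{\rm sgn}(m_a-m_b)\,s_b,\qquad c_a^*=\xi-c_b^* .
\label{sign}
\end{equation}
We call $a$ the tilted hole. Single-spin binaries obey the same relations with $s_b=0$.

At some instant of the cycle at $\fr$, $\cos\Delta\Phi=\varsigma$ and $d\Delta\Phi/dt\leq0$. By Eq.~(\ref{pdot}) this means
\begin{equation}
\delta+v(c_2-c_1)+\varsigma v\Big(c_2\Big|\frac{p_1}{p_2}\Big|-c_1\Big|\frac{p_2}{p_1}\Big|\Big)\leq0 .
\end{equation}
Take $v\leq\delta/4$. If $|p_2|\leq|p_1|$, then $-\varsigma c_2|p_1/p_2|\geq\delta/2v$ and we set $b=2$. Otherwise $\varsigma c_1|p_2/p_1|\geq\delta/2v$ and we set $b=1$. In both cases $c_b$ has the sign of $c_b^*$, and $|p_b|\leq2v|c_b|/\delta$.

Let $n=|c_b-c_b^*|$, so that $|p_b|^2=n(2s_b-n)$. At the chosen instant $n=O(\ep^2)$. With $H^*=\delta c_1^*+vc_1^*c_2^*$, we have at all times
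\begin{equation}
|H-H^*|=\delta n+O(\ep\sqrt n),\quad \frac{d(H-H^*)}{dv}=O(\sqrt n).
\end{equation}
Since $H$ is constant on a cycle, $H-H^*=O(\ep^2)$ at $\fr$. The largest $n$ in the band therefore obeys $\delta n_{\max}=O(\ep^2+\ep\sqrt{n_{\max}})$. This gives $n_{\max}=O(\ep^2)$ and proves Eq.~(\ref{pinned}).

Inserting Eq.~(\ref{pinned}) in Eq.~(\ref{pdot}), we obtain $\dot p_a=i\Omega_ap_a+O(\ep^7/M)$, where
\begin{align}
\Omega_a&=\frac{v^5}{2M}\big[m_b(3+m_a)+2v\Sigma\big],\nonumber\\
\Sigma&=2m_ac_a^*-m_bc_b^* .
\label{Omegaa}
\end{align}
For an adiabatic resonance there is an additional slow drift of $p_a$, whose total variation is bounded.

\section{Comparing waveforms across parameter space}
\label{sec:wave}

\subsection{Signal model and main result}

We use the quadrupole waveform seen by one detector with noise spectrum $S_n(f)$. We take $S_n^{-1/2}$ to be smooth and to vanish outside the band. The inner product $(h|h')$ is the usual noise-weighted one, and $\rho^2=(h|h)$.

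Put $\hat{\mathbf z}$ along $\mathbf J$ at $\fr$ and let $\ell=\hat L_x+i\hat L_y$. Appendix~\ref{app:signal} shows that $\ell=O(\ep)$ and that the whitened signal is the real part of
\begin{equation}
X=\frac{v^2e^{-i\Psi}}{\sqrt{S_n(f(t))}}\,\big[A_0+A_1\ell+O(\ep^2)\big].
\label{X}
\end{equation}
The first term is the carrier and the second is the sideband. The carrier phase obeys $\dot\Psi=2\pi f+2\dot\Gamma$, where $\Gamma$ is the solid angle swept by $\Lh$ and $\dot\Gamma=O(\ep^7/M)$. Up to a common factor,
\begin{align}
A_0&=F_+(1+\cos^2\theta)+2iF_\times\cos\theta,\nonumber\\
A_1&=2\sin\theta\,(F_+\cos\theta+iF_\times),
\label{A01}
\end{align}
where $\theta$ is the angle between $\mathbf J$ and the line of sight and $F_{+,\times}$ are the antenna responses. For unit-norm signals,
\begin{equation}
(h|h')=\langle X,X'\rangle+O(\ep^3),\quad \langle X,X'\rangle={\rm Re}\!\int\! X\bar X'dt .
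\label{inner}
\end{equation}
The fractional sideband power is
\begin{equation}
{\cal P}=\Big|\frac{A_1}{A_0}\Big|^2\beta_{\rm rms}^2 ,
\label{P}
\end{equation}
where $\beta_{\rm rms}^2$ is the average of $\beta^2$ with weight $f^{-7/3}df/S_n$.

Fix a constant $R$, as large as desired. Templates may have any total mass in $[M/R,RM]$, any $\eta'\geq1/R$, any spin magnitudes, and any distance, phase and arrival time. Their orientation is restricted only by $|A_0'|\geq(F_+'^2+F_\times'^2)^{1/2}/R$. This removes a small neighborhood of the edge-on orientations at which the detector is blind to the carrier. The source lies in the same range. We write ${\cal O}$ for the supremum of the normalized overlap over a class of rival templates in this range. The limit $\ep\to0$ is that of a long inspiral in a fixed band.

\smallskip
\noindent{\bf Result 2.}

{\it (a) Comparable masses. Let $\delta=\kappa\ep$. Hold $\kappa>0$, $\chi_1,\chi_2>0$ and $\xi$ fixed, with $(\xi,\chi_1-\chi_2)\neq(0,0)$. Let the source be an adiabatic resonance. Let the rivals be all adiabatic resonances that belong to the other family or have a single spin. Then}
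\begin{equation}
1-{\cal O}^2\geq{\cal P}-o(\ep^2).
\end{equation}

{\it (b) Unequal masses. Let $\delta,\chi_1,\chi_2\geq1/R$, and let the source librate about, or sit at, $\Delta\Phi=0$ or $\pi$ at $\fr$. Let the rivals be all binaries that do so for the other value or have a single spin. Source and rivals may be solutions or adiabatic resonances. Then}
\begin{equation}
1-{\cal O}^2\geq{\cal P}-O(\ep^3),
\end{equation}
{\it with an error constant that depends only on $R$ and the noise curve.}
\smallskip

The criterion for distinguishability adopted in \cite{Gerosa14} is ${\cal O}<1-\rho^{-2}$; see also \cite{Lindblom}. Since $1-{\cal O}\geq(1-{\cal O}^2)/2$, it is met at leading order whenever
\begin{equation}
\rho>\rho_*=\sqrt{\frac2{\cal P}}=\Big|\frac{A_0}{A_1}\Big|\frac{\sqrt2}{\beta_{\rm rms}} .
\label{threshold}
\end{equation}
For example, $F_\times=0$ and $\theta=45^\circ$ give $|A_1/A_0|=2/3$, so that $\rho_*\simeq10$ at $\beta_{\rm rms}=12^\circ$.

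\subsection{What the carrier fixes}
\label{sec:carrier}

Templates with overlap below $1/2$ satisfy Result~2 trivially. For the others, Appendix~\ref{app:osc} shows that
\begin{align}
\eta'&=\eta+O(\ep^2), & M'&=M[1+O(\ep^2)],\nonumber\\
B_3'&=B_3+O(\ep), & f'(t)&=f(t)[1+O(\ep^4)].
\label{rigid}
\end{align}
No assumption on the template's morphology enters this step. The last relation implies that the carrier phase difference $D=\Psi-\Psi'$ obeys
\begin{equation}
\dot D=O(\ep^7/M).
\label{Ddot}
\end{equation}
In case (b), Eq.~(\ref{rigid}) gives $m_i'=m_i+O(\ep^2)$, so Sec.~\ref{sec:lib} applies to the template. In case (a), it gives $\delta'=O(\ep)$. Both binaries then have $S_\parallel=\xi/2+O(\ep)$, and Eq.~(\ref{B3}) gives $\xi'=\xi+O(\ep)$.

\subsection{What the sideband adds}
\label{sec:side}

The signal lasts a time of order $T\sim M\ep^{-8}$. In both cases the tilt of the orbit has the form
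\begin{align}
\ell&=\ep P+O(\ep^2), & P&=O(1),\nonumber\\
\dot P&=i\Omega P+r, & \textstyle\int|r|\,dt&=O(1/\ep).
\label{form}
\end{align}
In case (a) we take $P=\ell/\ep$, and $\Omega$ is given by Eq.~(\ref{Omega}). In case (b), Appendix~\ref{app:signal} gives $P=-ve^{i\Gamma}p_a/(\ep m_b)$, and $\Omega=\Omega_a$.

We use the following estimate, derived in Appendix~\ref{app:osc}. Let $Z=O(1)$ obey $\dot Z=i\nu Z+r$ with $\int|r|dt=O(1/\ep)$. Let $g$ and $\nu_0/\nu$ be bounded and of bounded variation, for some constant $\nu_0$. Then
\begin{equation}
\frac1T\int gZ\,dt=O\Big(\frac{\ep^7}{M\nu_0}\Big).
\label{osc}
\end{equation}
By Eq.~(\ref{Ddot}), multiplying $Z$ by $e^{iD}$ preserves these hypotheses.

Normalize the source to unit norm, and give the template the amplitude that best fits it. Write $X=X_0+Y+O(\ep^2)$, where $X_0$ is the carrier and $Y$ is the sideband with $\ell$ replaced by $\ep P$. Do the same for $X'$. Then $\|Y\|^2={\cal P}+O(\ep^3)$. Equation~(\ref{osc}) with $\nu_0\sim\ep^5/M$ shows that $\langle X_0,Y\rangle$ and $\langle X_0',Y\rangle$ are $O(\ep^3)$. Expanding $\|X-X'-Y\|^2\geq0$, we find
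\begin{align}
\|X-X'\|^2&\geq2\langle X-X',Y\rangle-\|Y\|^2\nonumber\\
&={\cal P}-2\langle Y',Y\rangle+O(\ep^3).
\label{key}
\end{align}
The left side is one minus the squared overlap, up to $O(\ep^3)$. It remains to bound $\langle Y',Y\rangle$. This is $\ep^2$ times an average of the form (\ref{osc}), with $Z=e^{iD}P'\bar P$ and $\nu=\Omega'-\Omega$.

\subsubsection{Unequal masses}

If the source and the template have different tilted holes, Eq.~(\ref{Omegaa}) gives $|\nu|=3\delta v^5/2M+O(\ep^6/M)$. Hence $\langle Y',Y\rangle=O(\ep^4)$.

If they have the same tilted hole, Eq.~(\ref{sign}) shows that the template's $c_b^*$ is zero or opposite in sign to the source's. Their difference obeys $|\Delta c_b^*|\geq s_b$. The condition $B_3'=B_3+O(\ep)$ fixes $\Delta c_a^*$ in terms of $\Delta c_b^*$, and then
\begin{equation}
\Sigma'-\Sigma=-\frac{75(1+m_a)+114\eta}{75+38m_a}\,\Delta c_b^*+O(\ep).
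\label{dSigma}
\end{equation}
The fraction exceeds one, so $|\Sigma'-\Sigma|\geq s_b-O(\ep)$. The frequency difference is $v^6(\Sigma'-\Sigma)/M$, up to an $O(\ep^7/M)$ term that we absorb in $r$. Equation~(\ref{osc}) now gives $\langle Y',Y\rangle=O(\ep^3)$, which proves Result~2(b).

\subsubsection{Comparable masses}

Both spins can now have large tilts. Set $y=v/\ep$ and $W=w/\ep$; the latter is bounded by Eq.~(\ref{disc}). Expanding Eq.~(\ref{Omega}) gives $2M\Omega/v^5=\frac74-\frac32w+2\xi v+O(\ep^2)$. With Eq.~(\ref{rigid}),
\begin{equation}
\nu=\frac{\ep^6}{M}\big[G_\ep+O(\ep)\big],\qquad G_\ep=\tfrac34y^5(W-W').
\end{equation}

Take any sequence of rival templates with $\ep\to0$. The functions $W$, $W'$, $|P|$ and $|P'|$ have uniformly bounded variation. By Helly's theorem, they converge pointwise along a subsequence, and we may assume that $\kappa'=\delta'/\ep$ and $s_i'$ converge too. Equation~(\ref{curve}) is homogeneous in $(v,w,\delta)$. Wherever $|P||P'|\neq0$, the limits therefore obey it in the variables $(y,W,\kappa)$ and $(y,W',\kappa')$, with the same $\xi$.

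Suppose that $W=W'$ at infinitely many such points. Section~\ref{sec:curve} then gives $\kappa'=\kappa$. But one of $|W|$ and $|W'|$ is at most $\kappa$ and the other is at least $\kappa$. Hence $|W|=\kappa$ at these points, which Eq.~(\ref{curve}) forbids when $s_1s_2>0$. The limit $G$ of $G_\ep$ is thus nonzero almost everywhere that the limit of $|Z|$ is nonzero.

We can therefore choose a smooth function $\varphi(t/T)$ for which the limiting average of $|g-\varphi G||Z|$ is as small as we wish. Write
\begin{equation}
gZ=(g-\varphi G)Z+\varphi(G-G_\ep)Z+\varphi G_\ep Z .
\end{equation}
The average of the second term tends to zero by bounded convergence. In the third we substitute $G_\ep Z=M(\dot Z-r)/(i\ep^6)+O(\ep)$ and integrate by parts, which gives $O(\ep)$. Hence $\langle Y',Y\rangle=o(\ep^2)$ along a subsequence of every sequence. This proves Result~2(a).

\subsection{Distinguishing the three morphologies}
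\label{sec:morph}

For comparable masses, librating binaries can lie far from the resonances. We now drop the resonance condition on both source and templates. The price is that the constant is no longer explicit.

\smallskip
\noindent{\bf Result 3.} {\it Let $\delta=\kappa\ep$ with $\kappa>0$. Hold fixed the source's orientation, with $A_1\neq0$, and its spin magnitudes and angles at $\fr$, where $S_n$ is finite. Suppose that in the limit $(\xi,\chi_1-\chi_2)\neq(0,0)$, and that $p_1p_2$ is bounded away from zero on the precession cycle at $\fr$. Let the source be a solution, and let the rivals be all solutions in the other two morphologies at $\fr$. Then}
\begin{equation}
\liminf_{\ep\to0}\ \ep^{-2}(1-{\cal O}^2)>0 .
\end{equation}

The condition on $p_1p_2$ keeps the source off the boundaries between morphologies. An SNR of order $1/\ep$ thus suffices for all three.

Suppose instead that $\|X-X'\|=o(\ep)$ along a sequence of rivals. Section~\ref{sec:carrier} applies, and we pass to a subsequence on which the parameters converge. We work on a short interval of $y$ around $1$.

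By Appendix~\ref{app:signal}, $\ell=-2ve^{i\Gamma}\Pi+O(\ep^2)$ for both binaries. Consider one precession period, of order $M\ep^{-5}$. During it $D$ changes by $O(\ep^2)$, and each sideband makes one turn relative to the carrier with an amplitude that is constant to relative order $\ep$. The carrier and sideband parts of $X-X'$ are therefore orthogonal on each period, up to $O(\ep^2)$ errors in amplitude. The sideband part must be $o(\ep)$ by itself:
\begin{equation}
\Pi-ke^{i\vartheta}\Pi'\to0\quad\text{in mean square}.
\label{match}
\end{equation}
Here $k=|A_1'/A_1|$ is a bounded constant, and $\dot\vartheta=O(\ep^7/M)$.

Remove from Eq.~(\ref{pdot}) the rotation at the rate $v^5(vJ_\parallel+3\lambda/2)/2M$, which is common to both binaries up to $O(\ep^7/M)$. Introduce
\begin{align}
d\tau&=\frac{3\lambda\ep v^5}{2M}dt, & V&=\kappa(p_1-p_2),\nonumber\\
U&=\kappa(c_1-c_2), & N&=U+y|\Pi|^2 .
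\end{align}
Equations~(\ref{pdot}) and (\ref{dH}) become
\begin{align}
\frac{d\Pi}{d\tau}&=i\Big(y\xi\Pi-\frac V2\Big), & \frac{dV}{d\tau}&=-\frac i2(\kappa^2-2yU)\Pi,
\label{scaled}\\
\frac{dN}{dy}&=|\Pi|^2 .
\label{dN}
\end{align}
On a unit interval of $\tau$, both $y$ and $\vartheta$ are constant in the limit, and each binary approaches an analytic solution at frozen $y$. On all but a vanishing fraction of these intervals, Eq.~(\ref{match}) holds. The source has $\Pi\not\equiv0$, since otherwise $p_1=p_2=0$, so the limit of $k$ is positive. Differentiating the limiting identity $\Pi=ke^{i\vartheta}\Pi'$ twice gives
\begin{equation}
V=ke^{i\vartheta}V',\qquad \kappa^2-2yU=\kappa'^2-2yU'.
\end{equation}
Equation~(\ref{dN}) gives $N'=k^{-2}N+N_0$ with $N_0$ constant, and hence $U'=k^{-2}U+N_0$. Combining these relations,
\begin{equation}
\kappa^2-\kappa'^2=2y\big[(1-k^{-2})U-N_0\big].
\label{slow}
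\end{equation}

Suppose $k\neq1$. Then $U$ and $U'$ depend on $y$ alone. By Eq.~(\ref{cdot}) the source sits at a resonance, with $W=V/\Pi$. If $\kappa'=0$, then $V'=0$ and $W\equiv0$, which Sec.~\ref{sec:curve} excludes. If $\kappa'>0$, the template sits at a resonance with the same $W(y)$, so $\kappa'=\kappa$ and $s_i'=s_i$. Equation~(\ref{smag}) then gives $|\Pi'|=|\Pi|$, contradicting $k\neq1$.

Hence $k=1$. Since Eq.~(\ref{slow}) holds on an interval of $y$, we get $N_0=0$ and $\kappa'=\kappa$. The equality of $\Pi$, $V$ and $U$, up to a phase, gives $s_i'=s_i$. We also have $N'=N$ at $y=1$. The five numbers $(\kappa,s_1,s_2,\xi,N)$ fix the precession cycle at $\fr$. The morphology changes only when a cycle passes through $p_1p_2=0$, so it is locally constant at the source. The templates must eventually share the source's morphology, and this contradiction proves Result~3.

\section{Twin binaries and the sharpness of the bound}
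\label{sec:twin}

The bound vanishes for sources viewed along $\mathbf J$. Gerosa {\it et al.}~\cite{Gerosa14} expected, following \cite{Brown}, that a larger template family could absorb the secular phase of such sources. We now construct templates that do so, by moving the tilt to the other hole.

At fixed $\delta>0$, we label an adiabatic resonance by its tilted hole $a$, the constants $c_1^*$ and $c_2^*$, and $p^2=s_a^2-(c_a^*)^2$. The number $p$ is the limit of $|p_a|$ at large separation.

\smallskip
\noindent{\bf Result 4.} {\it For each unequal mass ratio there is a $c_0>0$ with the following property. Let $c_1^*c_2^*>0$ and $|c_i^*|<c_0$, and let $p>0$ be small enough. Then the resonance has a twin in the other family, with the same masses, whose carrier phase agrees with its own through 2.5PN order. The overlap with the other family obeys}
\begin{equation}
1-{\cal O}^2={\cal P}+O(p^4\ep^2)+O(\ep^3).
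\label{sharp}
\end{equation}

Here ${\cal P}=|A_1/A_0|^2p^2v_{\rm rms}^2/m_b^2+O(\ep^3)$. For $A_1\neq0$, the ratio $(1-{\cal O}^2)/{\cal P}$ therefore tends to one as $\ep\to0$ and then $p\to0$. No larger constant is possible in Result~2(b). For face-on sources the mismatch falls to $O(p^4\ep^2)+O(\ep^3)$.

We need the next spin terms in the bracket of Eq.~(\ref{vdot}). Neglecting horizon absorption, they are $\sigma v^4-B_5v^5$, with \cite{Mikoczi,BBF,Blanchet}
\begin{align}
\sigma={}&\tfrac{81}{16}(c_1^2+c_2^2)+\tfrac{79}{8}c_1c_2\nonumber\\
&-\tfrac{233}{96}(|p_1|^2+|p_2|^2)-\tfrac{247}{48}{\rm Re}(\bar p_1p_2),\\
B_5={}&\Big(\frac{809}{84}-\frac{281\eta}{8}\Big)\xi+\Big(\frac{21611}{1008}-\frac{79\eta}{6}\Big)S_\parallel .
\end{align}
Any further spin terms are taken to be $O(v^6)$ and polynomial in $c_i$, $|p_i|^2$ and ${\rm Re}(\bar p_1p_2)$.

By Eq.~(\ref{rows}), the real ratio $\zeta=p_b/p_a$ obeys
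\begin{equation}
(m_a-m_b)\zeta+v(c_b-c_a\zeta)(1+\zeta)=0 .
\end{equation}
Its small root is $vc_b$ times an analytic function. We solve this equation together with the conservation of $\xi$, $s_a$ and $s_b$. The implicit function theorem gives a solution analytic in $(v,c_1^*,c_2^*,p^2)$, with $|p_a|^2=p^2[1+O(v^2)]$ and
\begin{align}
\zeta&=-\frac{vc_b^*}{m_a-m_b}+O(v^2),\nonumber\\
c_b&=c_b^*-\frac{v^2p^2c_b^*}{2\delta^2}+O(v^3p^2).
\end{align}
Using $\tan\beta=|J_\perp|/J_\parallel$ and Eq.~(\ref{Omega}), the secular precession rate $\dot\Gamma=\Omega(1-\cos\beta)$ is
\begin{equation}
M\dot\Gamma=p^2v^7\Big[\frac{3+m_a}{4m_b}+O(v)\Big].
\end{equation}
The coefficient of $v$ in the bracket is linear and homogeneous in $c^*=(c_1^*,c_2^*)$.

The carrier frequency defines a velocity $\tilde v$ through $\tilde v^3=M\dot\Psi/2=v^3+M\dot\Gamma$. A substitution $\tilde v^3=v^3(1+\gamma v^4)$ shifts the $v^4$ coefficient in Eq.~(\ref{vdot}) by $-4\gamma/3$. Collecting terms, $\tilde v$ obeys the equation of an aligned binary with spins $c^*$, except that
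\begin{align}
\sigma&\to\sigma(c^*)-\sigma_ap^2,\qquad \sigma_a=\frac{233}{96}+\frac{3+m_a}{3m_b},\nonumber\\
B_5&\to B_5(c^*)+p^2\,l_a(c^*),
\end{align}
and that the higher terms change by $O(p^2\tilde v^6)$. The function $l_a$ is linear and homogeneous, and its coefficients are not needed.

We seek a template with tilted hole $b$ and parameters $(c',p')$ such that
\begin{align}
B_3(c')&=B_3(c^*),\nonumber\\
\sigma(c')-\sigma_bp'^2&=\sigma(c^*)-\sigma_ap^2,\nonumber\\
B_5(c')+p'^2l_b(c')&=B_5(c^*)+p^2l_a(c^*).
\end{align}
At $p=0$ these hold with $c'=c^*$ and $p'=0$. At $c^*=0$, the Jacobian with respect to $(c_1',c_2',p'^2)$ has modulus
\begin{equation}
\sigma_b\,\delta\,\frac{\partial(B_3,B_5)}{\partial(\xi,S_\parallel)}=\sigma_b\,\delta\Big(\frac{417307}{4032}+\frac{463\eta}{16}\Big)>0 .
\end{equation}
For small $c^*$ and $p$ there is therefore a solution, with $c'=c^*+O(p^2)$ and
\begin{equation}
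p'^2=p^2\Big[\frac{\sigma_a}{\sigma_b}+O(|c^*|+p^2)\Big]>0 .
\end{equation}
Its spins are small and respect the Kerr bound. By Eq.~(\ref{sign}), the source has $\varsigma=-{\rm sgn}[(m_a-m_b)c_b^*]$, while the template has $\varsigma'={\rm sgn}[(m_a-m_b)c_a']$. These are opposite when $c_1^*c_2^*>0$ and $p$ is small.

The two equations for $\tilde v$ differ by a relative amount $O(p^2\ep^6)$. The carrier accumulates a phase of order $\ep^{-5}$. If we match frequency and phase at $\fr$, then $D=O(p^2\ep)$ across the band. View the twin along its $\mathbf J$, so that $A_1'=0$, and choose $A_0'=A_0$. Then
\begin{equation}
X-X'=Y+(X_0-X_0')+O(\ep^2),
\end{equation}
with $\|X_0-X_0'\|=O(p^2\ep)$. As in Sec.~\ref{sec:side}, the cross term between the first two pieces is $O(\ep^3)$. This gives the upper bound in Eq.~(\ref{sharp}), and Result~2(b) gives the lower bound.

\section{Discussion}
\label{sec:disc}

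The two resonant families precess at different rates, and the single-spin binaries form the boundary between them. A rival template can match the carrier of a resonant source, but its sideband then drifts out of phase. In the PN limit, this answers the three questions of \cite{Gerosa14}. Face-on sources can be mimicked by the other family, at least on the open set described in Result~4. Inclination restores the distinction above the SNR of Eq.~(\ref{threshold}). The same SNR suffices to exclude single-spin binaries.

Equation~(\ref{P}) also matches the pattern found numerically in \cite{Trifiro}. The sideband power vanishes for face-on sources and for aligned spins, which is where classification failed. It is smaller for $\Delta\Phi=\pi$, where the in-plane spins partly cancel.

The scope of these results is limited in three ways. First, Result~1 and Sec.~\ref{sec:curve} are exact within the 2PN orbit-averaged equations, but Results~2--4 are asymptotic and we have not evaluated their error constants. They do not certify a threshold for any particular binary in the LIGO band. For unequal masses, the relevant large parameter is the sideband dephasing of a template that matches the carrier. Between velocities $v_-$ and $v_+$, Eqs.~(\ref{vdot}) and (\ref{Omegaa}) give for it
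\begin{equation}
\frac{5\,|\Sigma'-\Sigma|}{64\eta}\,\big(v_-^{-2}-v_+^{-2}\big),
\end{equation}
with $\Sigma'-\Sigma$ from Eq.~(\ref{dSigma}). Heavy binaries with few precession cycles in band are outside this regime. Indeed, an effective single-spin model fits nearly all the injections of \cite{Afle} to better than $0.97$.

Second, we have used the quadrupole amplitude and 2PN precession. Higher multipoles and higher-order precession terms are not included.

Third, Eq.~(\ref{threshold}) rests on the overlap criterion of \cite{Gerosa14}. It contains no prior volumes or trials factors, and it does not replace the Bayes factors of \cite{JM}.

Within these limits, identifying the resonant family needs no louder a signal than detecting precession. The most useful sources are light, inclined binaries observed from low frequencies.

\appendix

\section{SIGNAL MODEL}
\label{app:signal}

Let $\mathbf e_0=\hat{\mathbf x}+i\hat{\mathbf y}$. The complex in-plane basis vector of the frame of Sec.~\ref{sec:dyn} is
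\begin{equation}
\mathbf e=e^{-i\Gamma}\Big[\mathbf e_0-\ell\,\frac{\hat{\mathbf z}+\Lh}{1+\hat L_z}\Big],\qquad
\dot\Gamma=\frac{{\rm Im}(\bar\ell\dot\ell)}{1+\hat L_z}.
\label{frame}
\end{equation}
The quadrupole response is proportional to ${\rm Re}[v^2d^{jk}e_je_ke^{-2i\phi}]$. Here $\dot\phi=\pi f$, and $d^{jk}$ is the sum of the two polarization tensors weighted by $F_+$ and $F_\times$. Expanding in $\ell$ gives the bracket of Eq.~(\ref{X}), with $\Psi=2(\phi+\Gamma)$, $A_0=d(\mathbf e_0,\mathbf e_0)$ and $A_1=-2d(\mathbf e_0,\hat{\mathbf z})$. A line of sight in the $xz$ plane gives Eq.~(\ref{A01}). This is the harmonic decomposition of \cite{Lundgren,Fairhurst}.

For an adiabatic resonance $|\ell|=\sin\beta=O(\ep)$. For a solution we must control the drift of $\Jh$. Let $j=\mathbf J\cdot\mathbf e_0$ and $s=(\mathbf S_1+\mathbf S_2)\cdot\mathbf e_0$, so that $\eta\ell=v(j-s)$. From $\dot{\mathbf J}=\dot L\Lh$ we get $d(vj)=s\,dv$. Since $j=0$ at $\fr$,
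\begin{equation}
\eta\,\ell=-vs+\int_\ep^v s\,dv .
\label{ell}
\end{equation}
Thus $\ell=O(\ep)$ for every binary. Equation~(\ref{Ldot}) gives $\dot\ell=O(\ep^6/M)$, so $\dot\Gamma=O(\ep^7/M)$. Equation~(\ref{frame}) gives $s=e^{i\Gamma}J_\perp+O(\ep)$.

In the setting of Sec.~\ref{sec:lib}, $J_\perp=m_ap_a+O(\ep)$. For $\delta=O(\ep)$, $J_\perp=\Pi/2+O(\ep)$. In each case the leading part $Z$ of $s$ obeys $\dot Z=i\nu Z+O(\ep^6/M)$, with $\nu$ a positive constant times $v^5/M$. Integrating by parts shows that the integral in Eq.~(\ref{ell}) is $O(\ep^2)$. Therefore $\Jh$ moves by $O(\ep^2)$, and
\begin{equation}
\ell=-\frac v\eta\,e^{i\Gamma}J_\perp+O(\ep^2).
\end{equation}
The two forms of $\ell$ used in Sec.~\ref{sec:wave} follow.

We taper each signal smoothly outside a slightly wider band. Whitening is convolution with the inverse Fourier transform of $S_n^{-1/2}(|f|)$. This kernel decays faster than any power of $\fr t$. In a time $1/\fr\sim M\ep^{-3}$, the bracket in Eq.~(\ref{X}) changes by $O(\ep^3)$, $\Gamma$ by $O(\ep^4)$, and $\ln f$ by $O(\ep^5)$. Taylor expansion under the convolution shows that whitening multiplies the signal by $S_n^{-1/2}(f(t))$, with error $O(\ep^3)$. Parseval's theorem then gives
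\begin{equation}
(h|h')\simeq{\rm Re}\int(X\bar X'+XX')\,dt .
\end{equation}
The term $XX'$ oscillates at the sum of the two GW frequencies, and one integration by parts makes it $O(\ep^3)$. This is Eq.~(\ref{inner}).

\section{OSCILLATORY INTEGRALS AND THE CARRIER}
\label{app:osc}

If $\dot Z=i\nu Z+r$ on an interval where $\nu\neq0$, we substitute $Z=(\dot Z-r)/i\nu$ and integrate by parts. As in van der Corput's lemma \cite{Stein}, this gives
\begin{align}
\Big|\int gZ\,dt\Big|\leq{}&\sup|Z|\Big[2\sup\Big|\frac g\nu\Big|+{\rm Var}\Big(\frac g\nu\Big)\Big]\nonumber\\
&+\sup\Big|\frac g\nu\Big|\int|r|\,dt ,
\label{parts}
\end{align}
where Var is the total variation. Equation~(\ref{osc}) follows. The weights $g$ in the text are products of smooth functions of the monotonic variables $f(t)$ and $f'(t)$, so their variation is bounded.

We now derive Eq.~(\ref{rigid}). Let $x=f/\fr$. Since $B_3$ is constant to $O(\ep)$, Eq.~(\ref{vdot}) integrates to
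\begin{equation}
t(f)=t_c-T_0x^{-8/3}-T_2x^{-2}-T_3x^{-5/3}+O(\ep^4T).
\label{tf}
\end{equation}
The same error bound holds for $dt/dx$. The coefficients are $T_0=T=5M/(256\eta\ep^8)$ and
\begin{align}
T_2&=\frac43\Big(\frac{743}{336}+\frac{11\eta}{4}\Big)\ep^2T_0,\nonumber\\
T_3&=-\frac85(4\pi-B_3)\,\ep^3T_0 .
\end{align}
Let $\Lambda T$ be the largest difference between the source and template values of $t_c$, $T_0$, $T_2$ and $T_3$. We may assume $\Lambda=O(1)$, because otherwise the two signals are never in band together. We show that the overlap is below $1/2$ if $\Lambda\geq C\ep^4$, for a large enough constant $C$.

Up to $O(\ep)$, the overlap is that of the two carriers. It is an average of $g\,e^{iD}$ over the interval where both signals are in band. Here $\dot D=\nu+O(\ep^7/M)$ with $\nu=2\pi(f-f')$. By the mean value theorem, $|\nu|$ is comparable to $\fr|t'(f)-t(f)|/T$. Applying Eq.~(\ref{tf}) to $dt/dx$ for both binaries gives $\dot\nu=O(\Lambda\fr/T)$.

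The ratio $[t'(f)-t(f)]/\Lambda T$ is a combination of four distinct powers of $x$ whose largest coefficient has modulus one, plus a remainder $O(1/C)$. Such a combination takes each value a bounded number of times, by Descartes' rule of signs, unless it is constant. The set of these combinations is compact and does not contain zero. For every $\gamma_1>0$ there is therefore a $\gamma_2>0$ such that, for large $C$, we have $|\nu|\geq\gamma_2\Lambda\fr$ outside a bounded number of intervals of total duration $\gamma_1T$.

Apply Eq.~(\ref{parts}) on the remaining intervals, using $\fr T\sim\ep^{-5}$. The overlap is at most a constant times
\begin{equation}
\gamma_1+\frac{\ep^5}{\gamma_2^2\Lambda}+\frac{\ep^4}{\gamma_2\Lambda}+\ep .
\end{equation}
Choosing first $\gamma_1$ small and then $C$ large brings it below $1/2$.

Templates with overlap at least $1/2$ thus have $\Lambda=O(\ep^4)$, which gives the relation for $f'(t)$. The coefficient $T_0$ fixes the chirp mass $\eta^{3/5}M$ to relative accuracy $O(\ep^4)$. The ratio $T_2/T_0$ then fixes $\eta^{-2/5}(743/336+11\eta/4)$ to $O(\ep^2)$. This function has a strictly negative derivative for $\eta\leq1/4$, so $\eta$ and $\ln M$ are fixed to $O(\ep^2)$. Finally, $T_3/T_0$ fixes $B_3$ to $O(\ep)$.

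\begin{thebibliography}{99}
\bibitem{Gerosa13} D. Gerosa, M. Kesden, E. Berti, R. O'Shaughnessy, and U. Sperhake, Phys. Rev. D {\bf 87}, 104028 (2013).
\bibitem{Schnittman} J. D. Schnittman, Phys. Rev. D {\bf 70}, 124020 (2004).
\bibitem{Correia} A. C. M. Correia, arXiv:1511.01890.
\bibitem{Colin} T. Colin, S. Tanay, M. Alva-Morales, and P. Anand, arXiv:2611.24492.
\bibitem{Kesden15} M. Kesden, D. Gerosa, R. O'Shaughnessy, E. Berti, and U. Sperhake, Phys. Rev. Lett. {\bf 114}, 081103 (2015).
\bibitem{Gerosa15} D. Gerosa, M. Kesden, U. Sperhake, E. Berti, and R. O'Shaughnessy, Phys. Rev. D {\bf 92}, 064016 (2015).
\bibitem{Gerosa14} D. Gerosa, R. O'Shaughnessy, M. Kesden, E. Berti, and U. Sperhake, Phys. Rev. D {\bf 89}, 124025 (2014), arXiv:1403.7147.
\bibitem{Gupta} A. Gupta and A. Gopakumar, Class. Quantum Grav. {\bf 31}, 105017 (2014).
\bibitem{Trifiro} D. Trifir\`o {\it et al.}, Phys. Rev. D {\bf 93}, 044071 (2016), arXiv:1507.05587.
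\bibitem{Afle} C. Afle {\it et al.}, Phys. Rev. D {\bf 98}, 083014 (2018), arXiv:1803.07695.
\bibitem{JM} N. K. Johnson-McDaniel, K. S. Phukon, N. V. Krishnendu, and A. Gupta, arXiv:2301.10125.
\bibitem{Varma} V. Varma {\it et al.}, Phys. Rev. Lett. {\bf 128}, 031101 (2022).
\bibitem{Biscoveanu} S. Biscoveanu, arXiv:2502.04278.
\bibitem{Lundgren} A. Lundgren and R. O'Shaughnessy, Phys. Rev. D {\bf 89}, 044021 (2014).
\bibitem{Fairhurst} S. Fairhurst, R. Green, C. Hoy, M. Hannam, and A. Muir, Phys. Rev. D {\bf 102}, 024055 (2020), arXiv:1908.05707.
\bibitem{Racine} \'E. Racine, Phys. Rev. D {\bf 78}, 044021 (2008).
\bibitem{Mould} M. Mould and D. Gerosa, Phys. Rev. D {\bf 101}, 124037 (2020), arXiv:2003.02281.
\bibitem{BCV} A. Buonanno, Y. Chen, and M. Vallisneri, Phys. Rev. D {\bf 67}, 104025 (2003).
\bibitem{Boyle} M. Boyle, R. Owen, and H. P. Pfeiffer, Phys. Rev. D {\bf 84}, 124011 (2011).
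\bibitem{Klein} A. Klein, N. Cornish, and N. Yunes, Phys. Rev. D {\bf 88}, 124015 (2013).
\bibitem{Lousto} C. O. Lousto and J. Healy, Phys. Rev. D {\bf 93}, 124074 (2016).
\bibitem{Kidder} L. E. Kidder, Phys. Rev. D {\bf 52}, 821 (1995).
\bibitem{Blanchet} L. Blanchet, Living Rev. Relativity {\bf 17}, 2 (2014).
\bibitem{updown} D. Gerosa {\it et al.}, Phys. Rev. Lett. {\bf 115}, 141102 (2015).
\bibitem{Lindblom} L. Lindblom, B. J. Owen, and D. A. Brown, Phys. Rev. D {\bf 78}, 124020 (2008).
\bibitem{Brown} D. A. Brown, A. Lundgren, and R. O'Shaughnessy, Phys. Rev. D {\bf 86}, 064020 (2012).
\bibitem{Mikoczi} B. Mik\'oczi, M. Vas\'uth, and L. \'A. Gergely, Phys. Rev. D {\bf 71}, 124043 (2005).
\bibitem{BBF} L. Blanchet, A. Buonanno, and G. Faye, Phys. Rev. D {\bf 74}, 104034 (2006); {\bf 75}, 049903(E) (2007); {\bf 81}, 089901(E) (2010).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
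\end{thebibliography}

\end{document}
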